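\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[$H_2$-reducible Hadamard matrices of order 6]
{A short derivation of the three-parameter Hadamard family of order 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of Karlsson's theorem that the
$H_2$-reducible complex Hadamard matrices of order 6 form an explicit
three-parameter family. The Hadamard conditions are read as right angles in
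three-dimensional space, and a single $3\times3$ determinant solves them for
all parameter values at once.
\end{abstract}
\maketitle

\section{Introduction}

Six is the lowest order in which the complex Hadamard matrices long resisted
classification \cite{TZ}. For the matrices that consist of nine Hadamard
blocks of order 2, the problem was settled by Karlsson \cite[Theorem 11]{K}:
they form a three-parameter family, which can be written down in terms of two
M\"obius transformations $\M_A$ and $\M_B$. This theorem is reviewed in
\cite{DEBZ,Sz}, and it supplies coordinates for the study of smaller families
\cite{R}. It is also an input to the recent classification of all Hadamard
matrices of order 6 \cite{CT}, whose Lean formalization reproves the parts
that are needed there.

The central difficulty is that four phases must obey four equations, and yet
one of the phases is free. In \cite{K} this is deduced from the identity
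$\M_B^{-1}\M_A=\M_A^{-1}\M_B$, by a calculation that is not displayed (the
underlying relation between the coefficients is checked by computer algebra
in \cite{MB}). The identity has no meaning where a transformation degenerates.
Such parameter values are therefore analysed case by case, and that analysis
is needed again in order to absorb two exceptional solutions of the unitarity
constraint.

The proof below requires neither the calculation nor the case analysis. Each
pair of rows and each pair of columns is represented by a vector in
$\mathbb{R}^3$, and the matrix is Hadamard precisely when three triples of
vectors have prescribed normals. The triples are related by a rotation through
$120^\circ$, and their determinants add up to zero. Hence, once two of them
lie in planes, so does the third. This gives the free phase at every parameter
value, and the M\"obius identity follows as a consequence. The exceptional
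solutions are removed by interchanging two rows or two columns.

The block form, the matrix $\Lambda$ and the first two symmetries in
Lemma~\ref{lem:perm} are taken over from \cite{K}. The description of three
unitary matrices with vanishing sum also occurs in \cite[Section 2]{B}, and
Lemma~\ref{lem:bloch} is the familiar Bloch sphere picture of unbiased bases
in two dimensions (see \cite{DEBZ}). All of these are proved where they are
needed, and no outside result is used.

\section{Preliminaries}

A complex Hadamard matrix of order $N$ has elements of modulus one
(unimodularity) and satisfies $HH^\dagger=NI$ (unitarity). Matrices that
differ by permutations of the rows and columns, and by phase factors in the
rows and columns, are equivalent. Phase factors alone suffice to dephase a
matrix, that is, to fill its first row and column with ones.

\begin{defn}[\cite{K}]\label{def:red}
A Hadamard matrix of order 6 is called $H_2$-reducible if some equivalent
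matrix is a $3\times3$ array of Hadamard blocks of order 2.
\end{defn}

Throughout, $\omega=e^{2\pi i/3}$, the numbers $z_1,\dots,z_4$ have modulus
one, and
\begin{gather*}
Z(z)=\begin{pmatrix}1&1\\ z&-z\end{pmatrix},\qquad F_2=Z(1),\\
Z_1=Z(z_1),\quad Z_2=Z(z_2),\quad Z_3=Z(z_3)^T,\quad Z_4=Z(z_4)^T .
\end{gather*}

The traceless self-adjoint matrices
\[
s(\gamma,t)=\begin{pmatrix}t&\bar\gamma\\ \gamma&-t\end{pmatrix},
\qquad \gamma\in\mathbb{C},\ t\in\mathbb{R},
\]
will be called \emph{vectors}. They form a three-dimensional Euclidean space,
in which the scalar product of $a=s(\gamma,t)$ and $a'=s(\gamma',t')$ is
$\frac12\tr(aa')=\re(\bar\gamma\gamma')+tt'$. Conjugation by a unitary matrix
preserves this product. With $\sigma=s(0,1)=\diag(1,-1)$,
\begin{equation}\label{eq:Zs}
Z(z)\,\sigma\,Z(z)^\dagger=2\,s(z,0).
\end{equation}

\begin{lem}\label{lem:bloch}
A $2\times2$ matrix $X$ with $XX^\dagger=2I$ is Hadamard if and only if
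$\sigma\perp X\sigma X^\dagger$.
\end{lem}

\begin{proof}
If $x=|X_{11}|^2$, then $|X_{12}|^2=|X_{21}|^2=2-x$ and $|X_{22}|^2=x$. Thus
$\tr(\sigma X\sigma X^\dagger)=2x-2(2-x)=4(x-1)$.
\end{proof}

\section{The unitarity constraint}

For a $2\times2$ matrix $\Lambda$, put
\[
U=-\tfrac12I+i\tfrac{\sqrt3}{2}\Lambda,\qquad
V=-\tfrac12I-i\tfrac{\sqrt3}{2}\Lambda,\qquad A=F_2U,\qquad B=F_2V,
\]
and
\begin{equation}\label{eq:H}
H(\Lambda;z)=\begin{pmatrix}
F_2&Z_1&Z_2\\[2pt]
Z_3&\frac12Z_3AZ_1&\frac12Z_3BZ_2\\[2pt]
Z_4&\frac12Z_4BZ_1&\frac12Z_4AZ_2\end{pmatrix}
=P\begin{pmatrix}I&I&I\\ I&U&V\\ I&V&U\end{pmatrix}Q .
\end{equation}
Here
\begin{align*}
P&=\diag(P_0,P_1,P_2)=\diag(I,\tfrac12Z_3F_2,\tfrac12Z_4F_2),\\
Q&=\diag(Q_0,Q_1,Q_2)=\diag(F_2,Z_1,Z_2),
\end{align*}
so that $P$ and $Q/\sqrt2$ are unitary.

\begin{prop}\label{pro:unit}
Every $H_2$-reducible Hadamard matrix is equivalent to some $H(\Lambda;z)$
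with $\Lambda$ self-adjoint and unitary. Conversely, for such a $\Lambda$ the
matrix $U$ is unitary, the blocks of $H=H(\Lambda;z)$ are $P_jU^{jk}Q_k$,
$j,k=0,1,2$, and $HH^\dagger=6I$.
\end{prop}

\begin{proof}
Dephase a Hadamard matrix $H$ with nine Hadamard blocks. A Hadamard block with
first row $(1,1)$ equals some $Z(z)$, and similarly for columns, so the first
block row and column are as in (\ref{eq:H}). The matrix $M=P^{-1}HQ^{-1}$ then
has unitary blocks, with $I$ throughout its first block row and column, and
$MM^\dagger=M^\dagger M=3I$. The other block rows and columns are orthogonal
to the first, so each of them adds up to zero. Hence $M$ is the middle factor
in (\ref{eq:H}), with $U$ its central block and $V=-I-U$. Since $U$ and $V$
are unitary, every eigenvalue $u$ of $U$ has $|u|=|1+u|=1$, and equals
$\omega$ or $\omega^2$. This says that $\Lambda$ is self-adjoint with
eigenvalues in $\{1,-1\}$.

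Conversely, such a $\Lambda$ gives a unitary $U$ with $I+U+U^2=0$. Then
$V=U^2$, $U^3=I$ and $M=(U^{jk})$, and $MM^\dagger=3I$ because
$\sum_kU^{(j-l)k}=3\delta_{jl}I$.
\end{proof}

\section{The unimodularity constraint}

Attach to the block rows and block columns of (\ref{eq:H}) the unit vectors
$r_j=P_j^\dagger\sigma P_j$ and $c_k=Q_k\sigma Q_k^{-1}$. By (\ref{eq:Zs}),
\begin{align*}
r_0&=\sigma,& c_1&=s(z_1,0),& c_2&=s(z_2,0),\\
c_0&=\tfrac12F_2\sigma F_2,& r_1&=\tfrac12F_2\,s(\bar z_3,0)F_2,&
r_2&=\tfrac12F_2\,s(\bar z_4,0)F_2 ,
\end{align*}
and $c_0=s(1,0)\perp r_0$. Choosing $z_1,z_2$ is thus the same as choosing
unit vectors $c_1,c_2\perp r_0$, and choosing $z_3,z_4$ is the same as
choosing unit vectors $r_1,r_2\perp c_0$. A change of sign of $z_i$ reverses
the corresponding vector.

\begin{prop}\label{pro:perp}
Let $\Lambda$ be self-adjoint and unitary, and let $R$ be the map
$a\mapsto UaU^\dagger$ on vectors. Then $H(\Lambda;z)$ is Hadamard if and only
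if
\begin{equation}\label{eq:perp}
r_j\perp c_0,\ R^jc_1,\ R^{2j}c_2\qquad\text{for } j=0,1,2,
\end{equation}
and in that case all nine blocks are Hadamard.
\end{prop}

\begin{proof}
The block $X=P_jU^{jk}Q_k$ satisfies $XX^\dagger=2I$ and
$P_j^\dagger(X\sigma X^\dagger)P_j=2R^{jk}c_k$. By Lemma~\ref{lem:bloch} it is
unimodular exactly when $r_j\perp R^{jk}c_k$.
\end{proof}

The range of $\Lambda$ can be reduced by means of three symmetries.

\begin{lem}\label{lem:perm}
For arbitrary $\Lambda$, each of the following substitutions merely permutes
the rows or the columns of $H(\Lambda;z)$:
\begin{itemize}
\item[(a)] $z_i\to-z_i$;
\item[(b)] $\Lambda\to-\Lambda$, together with $z_3\leftrightarrow z_4$;
\item[(c)] $\Lambda\to r_1\Lambda$ if $z_3=z_4$, and $\Lambda\to\Lambda c_1$
if $z_1=z_2$.
\end{itemize}
\end{lem}

\begin{proof}
Substitution (a) interchanges the two columns or rows that pass through $Z_i$,
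and (b) interchanges the last two block rows. If $z_3=z_4$, these block rows
differ only in the sign in front of $P_1\Lambda$. Passing from $P_1\Lambda$ to
$P_1r_1\Lambda=\sigma P_1\Lambda$ reverses the sign of its second row, and so
interchanges rows 4 and 6. In the same way, if $z_1=z_2$, passing from
$\Lambda Q_1$ to $\Lambda c_1Q_1=\Lambda Q_1\sigma$ interchanges columns 4
and~6.
\end{proof}

\begin{prop}\label{pro:range}
In Proposition~\ref{pro:unit}, $\Lambda$ can be taken to be the unit vector
\begin{equation}\label{eq:Lambda}
\Lambda=s(e^{-i\phi}\sin\theta,\ \cos\theta),\qquad \theta,\phi\in[0,\pi).
\end{equation}
\end{prop}

\begin{proof}
A self-adjoint unitary $\Lambda$ is a unit vector unless $\Lambda=\pm I$. In
the latter case $R$ is the identity, so $r_1$ and $r_2$ are both orthogonal to
$c_1$ and $c_2$. In three dimensions this forces $r_1=\pm r_2$ or
$c_1=\pm c_2$, and (a) and (c) replace $\Lambda$ by the unit vector $\pm r_1$
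or $\pm c_1$. Every unit vector has the form (\ref{eq:Lambda}) up to a sign,
which (b) removes.
\end{proof}

For the choice (\ref{eq:Lambda}), the product $A=F_2U$ reads
\begin{equation}\label{eq:A}
A=\begin{pmatrix}A_{11}&A_{12}\\ \bar A_{12}&-\bar A_{11}\end{pmatrix},\qquad
\begin{aligned}
A_{11}&=-\tfrac12+i\tfrac{\sqrt3}{2}(\cos\theta+e^{-i\phi}\sin\theta),\\
A_{12}&=-\tfrac12+i\tfrac{\sqrt3}{2}(-\cos\theta+e^{i\phi}\sin\theta),
\end{aligned}
\end{equation}
and $B=-F_2-A$ has the same shape. For $C=A$ or $C=B$, define
\begin{equation}\label{eq:M}
\M_C(x)=\frac{\alpha x-\beta}{\bar\beta x-\bar\alpha},\qquad
\alpha=C_{12}^2,\quad\beta=C_{11}^2 .
\end{equation}
The relation $y=\M_C(x)$ is understood as
$y(\bar\beta x-\bar\alpha)=\alpha x-\beta$. This is also the form in which it
is derived in \cite{K}, and used there at the degenerate points.

\begin{prop}\label{pro:moeb}
For $\Lambda$ as in (\ref{eq:Lambda}), $H(\Lambda;z)$ is Hadamard if and only
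if
\begin{equation}\label{eq:moeb}
\begin{aligned}
z_3^2&=\M_A(z_1^2),&\qquad z_3^2&=\M_B(z_2^2),\\
z_4^2&=\M_B(z_1^2),& z_4^2&=\M_A(z_2^2).
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
Only the four lower right blocks can fail to be unimodular, and each is of the
form $\frac12Z(w)^TCZ(z)$. As $Z(w)^T=Z(\bar w)^\dagger$,
Lemma~\ref{lem:bloch} and (\ref{eq:Zs}) give the condition
$s(\bar w,0)\perp C\,s(z,0)\,C^\dagger$. The lower left element of the last
matrix is $\bar z\bar\alpha-z\bar\beta$, so the condition is
$\re\bigl(w(\bar z\bar\alpha-z\bar\beta)\bigr)=0$. Multiplied by $2zw$, this
becomes $w^2(\bar\beta z^2-\bar\alpha)=\alpha z^2-\beta$.
\end{proof}

\section{The three-parameter family}

It remains to solve (\ref{eq:moeb}), and this is best done in the equivalent
form (\ref{eq:perp}). Three vectors are called coplanar if they are linearly
dependent, that is, if they have a common unit normal.

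\begin{lem}\label{lem:key}
Let $\Lambda$ be a unit vector and let $c_0,c_1,c_2$ be any vectors. If two of
the triples $T_j=(c_0,R^jc_1,R^{2j}c_2)$, $j=0,1,2$, are coplanar, then so is
the third.
\end{lem}

\begin{proof}
In an orthonormal eigenbasis of $\Lambda$, $U=\diag(\omega,\omega^2)$, and $R$
is the rotation $s(\gamma,t)\mapsto s(\omega\gamma,t)$. Write
$c_k=s(\gamma_k,t_k)$ in this basis, and use the coordinates
$(\re\gamma,\im\gamma,t)$. Expansion along the last coordinate gives
$\det T_0=\im\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=t_0\,\bar\gamma_1\gamma_2+t_1\,\bar\gamma_2\gamma_0
+t_2\,\bar\gamma_0\gamma_1 .
\end{equation}
The substitution $\gamma_k\to\omega^{jk}\gamma_k$ multiplies every term by
$\omega^j$. Hence $\det T_j=\im(\omega^j\Delta)$, and the three determinants
add up to zero.
\end{proof}

\begin{prop}\label{pro:free}
For all $\theta$ and $\phi$, the system (\ref{eq:moeb}) has a solution in
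which any one of the $z_i$ takes a prescribed value on the unit circle.
\end{prop}

\begin{proof}
Let $z_1$, and with it $c_1\perp r_0$, be given. Choose in turn unit vectors
\[
r_1\perp c_0,\ Rc_1\qquad\text{and}\qquad c_2\perp r_0,\ R^{-2}r_1,
\]
which is always possible in three dimensions. Then $r_0$ is a normal of $T_0$
and $r_1$ is a normal of $T_1$. By Lemma~\ref{lem:key}, $T_2$ has a unit
normal $r_2$. The vectors $c_2,r_1,r_2$ define $z_2,z_3,z_4$, and
(\ref{eq:perp}) holds.

The case of $z_2$ follows because (\ref{eq:moeb}) is invariant under the
simultaneous interchange $z_1\leftrightarrow z_2$, $z_3\leftrightarrow z_4$.
For $z_3$ and $z_4$, write (\ref{eq:perp}) as $c_k\perp R^{-jk}r_j$ and let
the $r_j$ and the $c_k$ change roles, noting that $R^{-1}$ is the rotation
that belongs to $-\Lambda$.
\end{proof}

Karlsson's theorem can now be stated in full.

\begin{thm}\label{thm:main}
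For $\theta,\phi\in[0,\pi)$, let $A$ be given by (\ref{eq:A}), let
$B=-F_2-A$, and consider the dephased matrices
\[
H=\begin{pmatrix}
F_2&Z_1&Z_2\\[2pt]
Z_3&\frac12Z_3AZ_1&\frac12Z_3BZ_2\\[2pt]
Z_4&\frac12Z_4BZ_1&\frac12Z_4AZ_2\end{pmatrix}
\]
whose phases $z_1,\dots,z_4$ satisfy the M\"obius relations (\ref{eq:moeb}).
\begin{itemize}
\item[(i)] All these matrices are $H_2$-reducible Hadamard matrices, and every
$H_2$-reducible Hadamard matrix of order 6 is equivalent to one of them.
\item[(ii)] The signs of the $z_i$ do not affect the equivalence class. In
particular, one may take $z_1=e^{i\psi_1}$ with $\psi_1\in[0,\pi)$.
\item[(iii)] For all $\theta$ and $\phi$, any one of the $z_i$ can be chosen
freely. In the generic case $|A_{11}|\ne|A_{12}|$, $|B_{11}|\ne|B_{12}|$, the
solutions with a given $z_1$ are exactly those with
\begin{gather*}
z_3^2=\M_A(z_1^2),\qquad z_4^2=\M_B(z_1^2),\\
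z_2^2=\M_A^{-1}(\M_B(z_1^2))=\M_B^{-1}(\M_A(z_1^2)).
\end{gather*}
\end{itemize}
\end{thm}

\begin{proof}
Part (i) combines Propositions \ref{pro:unit}, \ref{pro:perp},
\ref{pro:range} and \ref{pro:moeb}, and part (ii) is
Lemma~\ref{lem:perm}(a). The first claim of (iii) is
Proposition~\ref{pro:free}. If $|\alpha|\ne|\beta|$, the transformation
(\ref{eq:M}) is invertible and has no pole on the unit circle. In the generic
case, every solution of (\ref{eq:moeb}) therefore obeys the displayed
formulas. Since a solution exists for each $z_1$, the two expressions for
$z_2^2$ agree, and the formulas do produce a solution.
\end{proof}

\section{Special cases}

The degenerate parameter values have played no separate part in the proof, but
they are easily located. By (\ref{eq:A}),
\[
|C_{11}|^2-|C_{12}|^2=\sqrt3\,\sin\theta\,
(\sqrt3\cos\theta\cos\phi\mp\sin\phi),
\]
with the upper sign for $C=A$ and the lower sign for $C=B$. The generic case
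of Theorem~\ref{thm:main} thus covers the $(\theta,\phi)$ square apart from a
few curves. Where $|\alpha|=|\beta|$, the relation $y=\M_C(x)$ factorizes as
$(x-\bar\alpha/\bar\beta)(y-\alpha/\bar\beta)=0$, and its two branches are the
constant maps found in \cite{K}.

The two Fourier families arise when the axis of $R$ is $r_0$ or $c_0$. If
$\theta=0$ and $z_3=z_4=1$, then $r_0=r_1=r_2=\Lambda$, and (\ref{eq:perp})
holds for all $z_1$ and $z_2$. Interchanging rows 4 and 6 gives the matrix
with blocks $\omega^{jk}Q_k$, which is the family $F_6^{(2)}$ of \cite{TZ}. If
$\theta=\pi/2$, $\phi=0$ and $z_1=z_2=1$, then $c_0=c_1=c_2=\Lambda$, and the
transposed family is obtained in the same way, with $z_3$ and $z_4$ free.

\section{Summary and outlook}

An $H_2$-reducible Hadamard matrix of order 6 is a Fourier matrix $(U^{jk})$
of order 3, in which the cube root of unity is a $2\times2$ unitary matrix,
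multiplied on both sides by block diagonal factors. Its nine unimodularity
conditions are right angles between Bloch vectors. The dependence among them,
which accounts for the third parameter, comes down to $1+\omega+\omega^2=0$.

The proof also shows that given $\Lambda$, $z_1$ and $z_2$, with $\Lambda$ a
unit vector, can be completed to a Hadamard matrix if and only if $\Delta=0$,
that is, if the three terms of (\ref{eq:Delta}) close up to a triangle. This
condition contains no denominators, and it may be convenient in applications
where the M\"obius coordinates become singular.

\section*{Appendix: A single Hadamard submatrix}

Some authors \cite{CT} call a matrix $H_2$-reducible as soon as it has one
Hadamard submatrix of order 2. By the main result of \cite{K2}, this agrees
with Definition~\ref{def:red}. That result has not been used above, but it too
has a short proof in terms of vectors, so that Theorem~\ref{thm:main} is
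established here under either definition.

\begin{prop}[\cite{K2}]
A Hadamard matrix of order 6 with a Hadamard submatrix of order 2 is
$H_2$-reducible.
\end{prop}

\begin{proof}
As in \cite{K2}, move the submatrix to the upper left corner and dephase. The
last four elements of the second row add up to zero. They are the sides of a
(possibly degenerate) rhombus, and so form two opposite pairs. The same holds
for the second column. After permutations, the first block row and column are
therefore as in (\ref{eq:H}), and the vanishing block sums in the proof of
Proposition~\ref{pro:unit} show that $H=H(\Lambda;z)$ for some $\Lambda$. From
$2I=UU^\dagger+VV^\dagger=\frac12I+\frac32\Lambda\Lambda^\dagger$ it follows
that $\Lambda$ is unitary, and then
\[
UU^\dagger=U^\dagger U=I+K,\qquad
K=\tfrac{\sqrt3}{4i}(\Lambda-\Lambda^\dagger).
\]
If $K=0$, Proposition~\ref{pro:perp} applies. Suppose that $K\ne0$, which
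means that the central block is not Hadamard.

Every block $X$ is unimodular, so that
\[
\tr(XX^\dagger)=4,\qquad \tr(\sigma XX^\dagger)=\tr(X\sigma X^\dagger)=0,
\qquad \tr(\sigma X\sigma X^\dagger)=0 .
\]
For $X=P_1UQ_1$ and $X=P_2UQ_2$, the first three relations say that $K$ is a
vector orthogonal to $r_1,r_2,c_1$ and $c_2$. It cannot be parallel to both
$c_0$ and $r_0$. Since $r_1,r_2\perp c_0$ and $c_1,c_2\perp r_0$, either
$r_1=\pm r_2$ or $c_1=\pm c_2$. Transposing $H$ if necessary, which preserves
the assumptions made so far, and using Lemma~\ref{lem:perm}(a), one may take
$z_3=z_4$.

Pass to an orthonormal basis in which $\Lambda=\diag(\lambda,\mu)$. There $K$
is diagonal, traceless and nonzero. Hence $r_1=r_2=s(\rho,0)$ and
$c_1=s(\gamma,0)$, and $\im\mu=-\im\lambda$, so that $\mu=\bar\lambda$ or
$\mu=-\lambda$. If $\mu=-\lambda$, then $U=\diag(u,v)$ and $V=\diag(v,u)$,
with $u\bar v=-\frac12-i\frac{\sqrt3}{2}\re\lambda$. The last trace relation,
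applied to $P_1UQ_1$ and $P_2VQ_1$, gives
\[
\re(\bar\rho\gamma\,\bar uv)=\re(\bar\rho\gamma\,u\bar v)=0 .
\]
Addition yields $\bar\rho\gamma=\pm i$, and then $\re\lambda=0$. Thus
$\mu=\bar\lambda$ in either case, and $r_1\Lambda=s(\rho\lambda,0)$ is
self-adjoint and unitary. By Lemma~\ref{lem:perm}(c), $H$ is equivalent to
$H(r_1\Lambda;z)$, whose nine blocks are Hadamard by
Proposition~\ref{pro:perp}.
\end{proof}

\end{document}
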